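# A short proof of the shape bound for tridiagonal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Terwilliger proved that the shape of a tridiagonal pair satisfies $\rho_i\le\binom di$, provided that the field is algebraically closed of characteristic 0 and the pair satisfies the $q$-Serre relations with $q$ not a root of unity. We give a short proof from the definition, using one lemma on banded matrices and one extremal choice of a word. The proof does not use the $q$-Serre relations or the characteristic. It therefore also gives the general theorems of Nomura and Terwilliger: $\rho_i\le\rho_0\binom di$ over every field, and $\rho_0=1$ over an algebraically closed field.

## 1. Introduction

Let $V$ be a nonzero finite-dimensional vector space over a field $\mathbb K$. A *tridiagonal pair* on $V$ is a pair of diagonalizable linear maps $A,B$ with the following two properties [1]. (The map $B$ is usually written $A^*$.)

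- The eigenspaces of $A$ have an ordering $V_0,\dots,V_d$, and those of $B$ have an ordering $V_0^*,\dots,V_\delta^*$, such that
$$BV_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subseteq V_{i-1}^*+V_i^*+V_{i+1}^*.$$
Spaces with an index out of range are zero.
- No subspace other than $0$ and $V$ is invariant under both $A$ and $B$.

One has $d=\delta$ and $\dim V_i=\dim V_i^*$ [1, Lemma 4.5, Corollary 5.7]. This common dimension is denoted $\rho_i$, and $(\rho_0,\dots,\rho_d)$ is the *shape* of the pair. These two facts are needed to state the theorem. We quote no other result about tridiagonal pairs in its proof.

**Theorem.** *Let $(\rho_0,\dots,\rho_d)$ be the shape of a tridiagonal pair over $\mathbb K$. If $\mathbb K$ is algebraically closed, then*
$$\rho_i\le\binom di\qquad(0\le i\le d).$$
*Over an arbitrary field, $\rho_i\le\rho_0\binom di$.*

### Previous proofs

The bound was conjectured by Ito, Tanabe and Terwilliger [1]. I know of three routes to it.

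1. Ito and Terwilliger [2, Theorem 1.6] proved the $q$-Serre case described in the abstract. They use the $q$-Serre relations for the raising and lowering maps, and Lusztig's higher order $q$-Serre relations. They solve the resulting linear systems, and deduce commutativity and spanning theorems in the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. In [5] they treat all pairs over $\mathbb C$ whose parameter $q$ is not a root of unity.

2. In the $q$-Serre case one can make $V$ an irreducible $U_q(\widehat{\mathfrak{sl}}_2)$-module. The Chari–Pressley classification of such modules then gives a product formula for the shape [3]. Quantum affine methods also give the bound for pairs of $q$-Racah type [4].

3. Nomura and Terwilliger proved the full theorem above in three papers. They obtained a commutativity theorem in [6], the equality $\rho_0=1$ in [7], and the bound $\rho_i\le\rho_0\binom di$ in [8]. Their method is elementary but long. It analyses relations in threefold and fourfold tensor products of $\mathbb K[A]$ and $\mathbb K[B]$, with an extensive case analysis of "zigzag" products of idempotents.

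### What is new

The theorem is known; the contribution is the proof. Its main new step is a rewriting rule that follows from tridiagonality alone:

> Every product $A^aB^rA^b$ is a linear combination of products $A^{a'}B^rA^{b'}$ with $0\le a',b'\le d$ and with $a'<r$ or $b'\le r$.

We use this rule in its dual form, case (c′) of Lemma 1. It replaces the higher order $q$-Serre relations of [2]. We do not need it to preserve total degree, because a simple weight on words makes the rewriting terminate. The same weight lets us replace powers by arbitrary monic polynomials, so we need no relations for the raising and lowering maps.

As a result, Proposition 3 replaces both the generation theorem of [7] and the zigzag analysis of [8]. No auxiliary algebra appears, and the only property of the eigenvalues that we use is that they are distinct.

Several ingredients are borrowed and are proved again here. The form of the spanning set, the use of a common eigenvector, and the idea of removing local minima from a sequence of exponents come from [2]. Case (c) of Lemma 1 and Lemma 2 are a condensed dual version of [6, Theorems 7.1 and 8.3]. The subspaces $U_{i,j}$ in Section 4 come from [1].

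## 2. A lemma on banded matrices

Let $\theta_i$ be the eigenvalue of $A$ on $V_i$, and let $E_i$ be the projection onto $V_i$ along the other eigenspaces. Define $\theta_i^*$ and $E_i^*$ in the same way for $B$. Put
$$D=\mathbb K[A],\qquad e=E_0^*.$$
Both $E_0,\dots,E_d$ and $I,A,\dots,A^d$ are bases of $D$, and $A^a=\sum_i\theta_i^aE_i$. The same holds for $B$. Tridiagonality gives
$$E_iB^rE_j=0=E_i^*A^rE_j^*\qquad\text{if }|i-j|>r.\tag{1}$$

Since Vandermonde matrices are invertible, we have the following fact.

**(V)** If vectors $c_0,\dots,c_d$, not all zero, satisfy $\sum_i\theta_i^ac_i=0$ for $0\le a<n$, then more than $n$ of them are nonzero.

**Lemma 1.** *Let $r\ge0$, and let $\beta$ be a bilinear map from $D\times D$ to a vector space. Suppose that*

- **(a)** $\beta(E_i,E_j)=0$ *whenever* $|i-j|>r$;
- **(b)** $\beta(A^a,D)=\beta(D,A^a)=0$ *for* $0\le a<r$.

*Then each of the following conditions implies $\beta=0$:*

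- **(c)** $\beta(E_t,E_t)=0$ *for all* $t$;
- **(c′)** $\beta(D,A^r)=0$.

*The same holds with $B,E_i^*,\mathbb K[B]$ in place of $A,E_i,D$.*

*Proof.* Suppose that the matrix $M=(\beta(E_i,E_j))$ is nonzero. By (b) and (V), every nonzero row or column of $M$ has at least $r+1$ nonzero entries.

Let $t$ be the least index such that row $t$ or column $t$ is nonzero. By minimality and (a), this row and this column both vanish outside the $r+1$ positions $t,\dots,t+r$. One of them must therefore be nonzero in all these positions. In particular $M_{tt}\ne0$, so (c) fails.

Thus row $t$ is nonzero and has at most $r+1$ nonzero entries. By (b) and (V) with $n=r+1$, we get $\beta(E_t,A^r)\ne0$. So (c′) fails too. ∎

**Lemma 2.** *The maps $eXe$, for $X\in D$, commute with one another.*

*Proof.* For $0\le r\le d$, put $Z_r=\prod_{0\le j<r}(B-\theta_j^*I)$ and consider
$$\beta(X,Y)=eXZ_rYe-eYZ_rXe.$$
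Condition (a) follows from (1), since $Z_r$ has degree $r$ in $B$. Also, $Z_r$ is a linear combination of $E_r^*,\dots,E_d^*$. Hence (1) gives $Z_rA^ae=0=eA^aZ_r$ for $a<r$, which implies (b). Condition (c) holds because $\beta(X,X)=0$.

By Lemma 1, $eXZ_rYe=eYZ_rXe$ for all $X,Y\in D$. The maps $Z_0,\dots,Z_d$ span $\mathbb K[B]$, which contains $e$. Therefore $eXeYe=eYeXe$. ∎

Now fix a nonzero subspace $S\subseteq V_0^*$ such that
$$eXS\subseteq S\qquad\text{for all }X\in D.\tag{2}$$
Over any field we may take $S=V_0^*$. If $\mathbb K$ is algebraically closed, the commuting maps $eXe$ have a common eigenvector in $V_0^*$, and we may take $S$ to be the line it spans. Both parts of the theorem will therefore follow from
$$\rho_i\le\binom di\dim S.\tag{3}$$

## 3. A spanning set

Let $k=(k_1,\dots,k_m)$ be a sequence of integers in $\{0,\dots,d\}$, of length $m\ge0$. A *product of type $k$* is an alternating product of $m$ factors
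$$\cdots p_3(A)\,p_2(B)\,p_1(A),$$
where $p_s$ is a monic polynomial of degree $k_s$. Factors are numbered from the right, and the empty product is $I$. One product of type $k$ is the word
$$w_k=\cdots A^{k_3}B^{k_2}A^{k_1}.$$
Call $k$ *strict* if $k_1>k_2>\dots>k_m>0$. The empty sequence is strict.

**Proposition 3.** *For each strict $k$, choose any product $P_k$ of type $k$. Then*
$$V=\sum_{k\text{ strict}}P_kS.$$

*Proof.* Let $f$ be a nonzero linear functional on $V$. It suffices to find a strict $k$ with $f(P_kS)\ne0$.

Call a sequence $k$ *live* if $f(w_kS)\ne0$. The sum of all the spaces $w_kS$ is nonzero and invariant under $A$ and $B$, so it equals $V$. Hence live sequences exist. Among the finitely many live sequences of least length $m$, choose $k$ to maximize the *weight*
$$\sum_{s=1}^m2^{-2k_s-s}.$$

Lowering entries of $k$ increases the weight, so it never gives a live sequence. On expanding the polynomials $p_s$, we see that every product $P$ of type $k$ satisfies $f\circ P=f\circ w_k$ on $S$. Thus
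$$f(PS)\ne0\qquad\text{for every product $P$ of type $k$.}\tag{4}$$

It remains to show that $k$ is strict. If $m>0$, then $k_m>0$ by the minimality of $m$. Suppose that $k_s\le k_{s+1}$ for some $s$. Take the least such $s$ and put $r=k_s$.

*Case $s=1$.* Since $k_2\ge r$, there is a monic polynomial $p$ of degree $k_2$ that vanishes at $\theta_1^*,\dots,\theta_r^*$. By (1), $A^rS\subseteq V_0^*+\dots+V_r^*$. On this sum $p(B)$ acts as $p(\theta_0^*)e$. So (2) gives
$$p(B)A^rS\subseteq S.$$
Applying (4) to $P=w_{(k_3,\dots,k_m)}\,p(B)A^r$, we find that $(k_3,\dots,k_m)$ is live. This contradicts the minimality of $m$.

*Case $s>1$.* Here $k_{s-1}\ge r+1$ and $k_{s+1}\ge r$. Assume that factor $s$ is a power of $B$; otherwise interchange the roles of $A$ and $B$ in what follows. Write
$$w_k=w'\,A^{k_{s+1}}B^rA^{k_{s-1}}\,w''.$$
Define a bilinear map from $D\times D$ to the dual space of $S$ by
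$$\beta(X,Y)=(f\circ w'XB^rYw'')|_S.$$
It is nonzero because $k$ is live, and it satisfies (a) by (1).

Put $u=2^{-2r-s}$. Positions $s+1$ and $s-1$ each contribute at most $u/2$ to the weight of $k$. Replace their entries by $a$ and $b$ respectively, where $0\le a,b\le d$. If $a<r$, position $s+1$ now contributes at least $2u$. If $b\le r$, position $s-1$ now contributes at least $2u$. In either event the weight has increased, so the new sequence is not live. Therefore
$$\beta(A^a,A^b)=0\qquad\text{if }a<r\text{ or }b\le r.$$
Since $I,A,\dots,A^d$ span $D$, conditions (b) and (c′) hold. Lemma 1 gives $\beta=0$, a contradiction. ∎

## 4. Proof of the theorem

We prove (3) by choosing the products $P_k$ suitably and counting them. Put
$$U_{i,j}=\Bigl(\sum_{h\le i}V_h^*\Bigr)\cap\Bigl(\sum_{h\ge j}V_h\Bigr).$$
For $0\le i,j\le d$, tridiagonality gives
$$(A-\theta_jI)U_{i,j}\subseteq U_{i+1,j+1},\qquad(B-\theta_i^*I)U_{i,j}\subseteq U_{i-1,j-1}.\tag{5}$$
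Since $U_{-1,0}=U_{d,d+1}=0$, the space $\sum_{i=1}^dU_{i-1,i}$ is invariant under $A$ and $B$. It lies in $V_1+\dots+V_d\ne V$, so it is zero. Hence
$$U_{i-1,i}=0\qquad(0\le i\le d+1).\tag{6}$$

**Choice of products.** For a strict sequence $k$, put $h_0=0$ and
$$h_s=k_1-k_2+\dots+(-1)^{s-1}k_s.$$
All these numbers lie in $\{0,\dots,d\}$. Call $h_m$ the *height* of $k$. Let $P_k$ be the product of type $k$ with
$$p_s(x)=\prod_{h_{s-1}\le j<h_s}(x-\theta_j)\quad(s\text{ odd}),\qquad p_s(x)=\prod_{h_s<j\le h_{s-1}}(x-\theta_j^*)\quad(s\text{ even}).$$
By (5), factor $s$ maps $U_{h_{s-1},h_{s-1}}$ into $U_{h_s,h_s}$. Also $S\subseteq V_0^*=U_{0,0}$.

Let $S_i$ be the sum of the spaces $P_kS$ over the strict sequences $k$ of height $i$. Then $S_i\subseteq U_{i,i}$, and Proposition 3 gives $V=S_0+\dots+S_d$.

**Counting.** Send a strict sequence $k$ to the set of integers in
$$(k_2,k_1]\cup(k_4,k_3]\cup\cdots,$$
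where $k_{m+1}=0$ if $m$ is odd. This is a bijection onto the subsets of $\{1,\dots,d\}$: its inverse reads off the maximal runs of consecutive integers in a subset. The size of the set is the height of $k$. So exactly $\binom di$ strict sequences have height $i$, and
$$\dim S_i\le\binom di\dim S.$$

**Conclusion.** Let $x\in V_i$, and write $x=x_0+\dots+x_d$ with $x_j\in S_j$. The vector
$$x_0+\dots+x_{i-1}=x-x_i-\dots-x_d$$
lies in $U_{i-1,i}$, so it is zero by (6). Thus $x=x_i+\dots+x_d$, and applying $E_i$ gives $x=E_ix_i$. Hence $V_i=E_iS_i$, and
$$\rho_i=\dim V_i\le\dim S_i\le\binom di\dim S.$$
This proves (3) and the theorem. ∎

**Remark.** The proof also gives the explicit spanning sets of [2, Theorems 1.7 and 1.9] for every tridiagonal pair over an algebraically closed field. In that case $S=V_0^*=\mathbb Kv$ for any nonzero $v\in V_0^*$. If $x\in U_{i,i}$ is decomposed as above, then (6) shows that $\sum_{j<i}x_j$ and $\sum_{j>i}x_j$ both vanish. So $U_{i,i}=S_i$. The raising and lowering maps $R,L$ of [2] act on $U_{j,j}$ as $A-\theta_jI$ and $B-\theta_j^*I$. Therefore $U_{i,i}$ is spanned by the vectors
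$$P_kv=\cdots R^{k_3}L^{k_2}R^{k_1}v,\qquad d\ge k_1>\dots>k_m>0,\qquad k_1-k_2+k_3-\cdots=i.$$

## References

Result numbers in [2] and [6] refer to the arXiv versions.

[1] T. Ito, K. Tanabe and P. Terwilliger, *Some algebra related to P- and Q-polynomial association schemes*, in Codes and Association Schemes, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 56, Amer. Math. Soc., 2001, 167–192.

[2] T. Ito and P. Terwilliger, *The shape of a tridiagonal pair*, J. Pure Appl. Algebra 188 (2004); arXiv:math/0304244.

[3] T. Ito and P. Terwilliger, *Two non-nilpotent linear transformations that satisfy the cubic q-Serre relations*, J. Algebra Appl. 6 (2007); arXiv:math/0508398.

[4] T. Ito and P. Terwilliger, *Tridiagonal pairs of q-Racah type*, J. Algebra 322 (2009); arXiv:0807.0271.

[5] T. Ito and P. Terwilliger, *The augmented tridiagonal algebra*, Kyushu J. Math. 64 (2010); arXiv:0904.2889.

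[6] K. Nomura and P. Terwilliger, *Towards a classification of the tridiagonal pairs*, Linear Algebra Appl. 429 (2008); arXiv:0801.0621.

[7] K. Nomura and P. Terwilliger, *The structure of a tridiagonal pair*, Linear Algebra Appl. 429 (2008); arXiv:0802.1096.

[8] K. Nomura and P. Terwilliger, *On the shape of a tridiagonal pair*, Linear Algebra Appl. 432 (2010); arXiv:0906.3838.
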